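\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{An elementary proof of the strong order $1/2$ in the averaging principle for slow-fast stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of de Feo on slow-fast stochastic evolution equations in Hilbert spaces with Lipschitz coefficients and additive noise, not necessarily of trace class. The theorem says that the slow component converges to the averaged one with order $1/2$, in mean square and uniformly in time. Our argument uses only second moments. It rests on a continuous-time form of a maximal inequality of Dedecker and Rio, which we derive from the chain rule and Jensen's inequality. It gives an explicit constant, and it shows that the non-degeneracy of the fast noise and the summability conditions on the eigenvalues of the slow operator can be dropped.
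\end{abstract}

\section{Introduction}
Let $H,K$ be Hilbert spaces and let $\epsilon>0$. We study the system
\begin{equation}\label{eq:system}
\begin{cases}
dU_t^{\epsilon}=\big(A_1U_t^{\epsilon}+F(U_t^{\epsilon},V_t^{\epsilon})\big)dt+dW^{Q_1}_t, & U_0^{\epsilon}=u \in H,\\[2pt]
dV_t^{\epsilon}=\epsilon^{-1}\big(A_2V_t^{\epsilon}+G(V_t^{\epsilon})\big)dt+\epsilon^{-1/2}dW^{Q_2}_t, & V_0^{\epsilon}=v \in K,
\end{cases}
\end{equation}
in which $A_1,A_2$ generate semigroups, $F,G$ are Lipschitz, and the two Wiener processes are independent. For small $\epsilon$, the law of $V^\epsilon$ relaxes quickly to an equilibrium $\mu$. The averaging principle states that $U^\epsilon$ is then close to the solution of
\begin{equation}\label{eq:averaged}
dU_t=\big(A_1U_t+\overline F(U_t)\big)dt+dW^{Q_1}_t,\quad U_0=u,
\qquad\text{where}\quad \overline F(x)=\int_K F(x,y)\,\mu(dy).
\end{equation}
Results of this kind go back to Khasminskii \cite{Kh} in finite dimension. For stochastic partial differential equations see \cite{Ce,CF}.

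The best strong order of convergence that can hold in general is $1/2$. In infinite dimension, Br\'ehier \cite{B12} obtained every order below $1/2$ for a slow equation without noise. The order $1/2$ with noise in the slow equation was reached, by means of Poisson equations, by Br\'ehier \cite{B20}, by R\"ockner, Xie and Yang \cite{RXY}, and by Ge, Sun and Xie \cite{GSX}. The last two works allow the fast equation to depend on the slow variable, and \cite{GSX} also bounds the moments of the supremum of the error. However, all three obtain the order $1/2$ under regularity assumptions which exclude a space-time white noise in the slow equation.

That case was settled by de Feo \cite[Theorem 1]{dF}, who proved for \eqref{eq:system} that
\begin{equation}\label{eq:goal}
\E\Big[\sup_{t\in[0,T]}|U^\epsilon_t-U_t|^2\Big]\le C\epsilon .
\end{equation}
His proof, the only one we know in this generality, builds on work of Cerrai \cite{Ce2}. Strong mixing of the fast motion is derived from the Bismut--Elworthy formula. Correlations of order $2n$ are then estimated by induction on $n$, and the supremum in time is handled by the factorization method.

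The purpose of this note is to prove \eqref{eq:goal} without any of these steps, and without Poisson equations or time discretization. From \cite{dF} we keep the initial reduction. By Gronwall's lemma and independence, it suffices to estimate the convolution of $e^{A_1t}$ with $X_t=F(\xi_t,V^\epsilon_t)-\overline F(\xi_t)$, where $\xi$ is a deterministic path. We do this with the inequality
\begin{equation}\label{eq:key}
\E\sup_{t\le T}\Big|\int_0^t e^{A_1(t-s)}X_s\,ds\Big|^2\le 48\int_0^T\E\big[\,|X_t|\,|R_t|\,\big]dt,
\qquad R_t=\E\Big[\int_t^T X_s\,ds\,\Big|\,\F_t\Big].
\end{equation}
Two trajectories of the fast equation driven by the same noise approach each other at a rate of order $1/\epsilon$. Hence $R_t$ is of order $\epsilon$, and \eqref{eq:goal} follows.

For $A_1=0$, inequality \eqref{eq:key} is a continuous-time form of the maximal inequality for dependent sums of Dedecker and Rio \cite{DR}. See \cite{Rio} for a precursor, \cite{DM} for Hilbert-valued sums, and \cite{Pi} for related computations with martingales. We include a complete proof, but the idea belongs to those works. What we add is the observation that the bound passes to the convolution one eigenvector at a time, with a constant independent of the eigenvalue, and that this is all the averaging theorem needs.

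Section \ref{sec:setup} lists the hypotheses. Sections \ref{sec:fast} and \ref{sec:averaged} contain the classical facts we need about the fast motion and the averaged equation. Inequality \eqref{eq:key} is proved in Section \ref{sec:prelim}. The theorem and an application follow in Section \ref{sec:order}.

\section{Setup and assumptions}\label{sec:setup}
All Hilbert spaces are real and separable, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\mathcal L_2}$ for the Hilbert--Schmidt norm, and $[\phi]_{\rm Lip}$ for the Lipschitz constant of a map $\phi$. For a random variable $Y$ we set $\|Y\|_2=(\E|Y|^2)^{1/2}$.

We fix $T>0$ and a probability space with a normal filtration $(\F_t)_{t\ge0}$. It carries two independent cylindrical $(\F_t)$-Wiener processes, $W^{Q_1}$ on $H$ and $W^{Q_2}$ on $K$, with covariances $Q_1$ and $Q_2$. The following hypotheses are in force throughout.

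\begin{hypothesis}\label{hp:A1}
$A_1$ generates a $C_0$-semigroup on $H$, and $A_1e_k=-\alpha_ke_k$ for an orthonormal basis $\{e_k\}$ of $H$ and numbers $\alpha_k\ge0$. In particular $\|e^{A_1t}\|\le1$.
\end{hypothesis}

\begin{hypothesis}\label{hp:A2}
$A_2$ generates a $C_0$-semigroup on $K$, and $\|e^{A_2t}\|\le e^{-\lambda t}$ for some $\lambda>0$ and all $t\ge0$.
\end{hypothesis}

\begin{hypothesis}\label{hp:lip}
The maps $F\colon H\times K\to H$ and $G\colon K\to K$ satisfy
\[
|F(x,y)-F(x',y')|\le L_F(|x-x'|+|y-y'|),\qquad |G(y)-G(y')|\le L_G|y-y'|
\]
for all $x,x'\in H$ and $y,y'\in K$, and $\kappa:=\lambda-L_G>0$.
\end{hypothesis}

\begin{hypothesis}\label{hp:noise}
For some $C_0>0$ and $\gamma\in(0,1/2)$,
\[
\|e^{A_it}Q_i^{1/2}\|_{\mathcal L_2}\le C_0(t\wedge1)^{-\gamma},\qquad t>0,\quad i=1,2.
\]
\end{hypothesis}

\begin{remark}
These conditions are all assumed in \cite{dF}. That paper requires in addition that $Q_2$ has a bounded inverse, that $\alpha_k>0$, and that two series of negative powers of the $\alpha_k$ converge. Thus Theorem \ref{th:main} below contains \cite[Theorem 1]{dF}.
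\end{remark}

We use the standard well-posedness theory in the following form \cite[Chapters 5, 7 and 9]{DZ}. Let $A$ generate a $C_0$-semigroup, let $B$ be Lipschitz, and let $e^{At}Q^{1/2}$ obey a bound as in Hypothesis \ref{hp:noise}. Then, for each initial point $y$, there is a unique mild solution
\[
Y_t=e^{At}y+\int_0^te^{A(t-s)}B(Y_s)\,ds+\int_0^te^{A(t-s)}dW^Q_s .
\]
It has continuous paths and is adapted to the completed filtration of $W^Q$. Its second moment is bounded on bounded intervals. It is a Markov process with respect to any filtration for which $W^Q$ is a Wiener process. In particular, \eqref{eq:system} has a unique mild solution for every $\epsilon>0$.

\section{Fast motion}\label{sec:fast}
Given a Wiener process $w^{Q_2}$ with covariance $Q_2$, let $v^y$ be the mild solution of
\[
dv^y_t=\big(A_2v^y_t+G(v^y_t)\big)dt+dw^{Q_2}_t,\qquad v^y_0=y\in K,
\]
and set $P_t\phi(y)=\E\,\phi(v^y_t)$. For the choice $w^{Q_2}_t=\epsilon^{-1/2}W^{Q_2}_{\epsilon t}$ we have $V^\epsilon_t=v^v_{t/\epsilon}$. Define
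\begin{equation}\label{eq:M}
\sigma=\Big(\int_0^\infty\|e^{A_2t}Q_2^{1/2}\|_{\mathcal L_2}^2\,dt\Big)^{1/2},\qquad M=\frac{|G(0)|+\lambda\sigma}{\kappa}.
\end{equation}
These numbers are finite, since $\|e^{A_2t}Q_2^{1/2}\|_{\mathcal L_2}\le e^{-\lambda t/2}\,C_0\,((t/2)\wedge1)^{-\gamma}$. The next two lemmas are classical.

\begin{lemma}\label{lem:contraction}
For all $y,z\in K$ and $t\ge0$,
\[
|v^y_t-v^z_t|\le e^{-\kappa t}|y-z|\quad\text{a.s.},\qquad\qquad \|v^y_t\|_2\le|y|+M .
\]
\end{lemma}

\begin{proof}
The noise cancels in the difference of the two mild equations. Hence $\rho_t=e^{\lambda t}|v^y_t-v^z_t|$ satisfies $\rho_t\le|y-z|+L_G\int_0^t\rho_s\,ds$, and Gronwall's lemma gives the first bound.

It is then enough to prove the second bound for $y=0$. Let $M_\tau=\sup_{t\le\tau}\|v^0_t\|_2$, which is finite. The mild equation and It\^o's isometry give $M_\tau\le\lambda^{-1}(|G(0)|+L_GM_\tau)+\sigma$, that is, $M_\tau\le M$.
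\end{proof}

\begin{lemma}\label{lem:equilibrium}
The semigroup $P_t$ has a unique invariant probability measure $\mu$, and $\int_K|z|^2\mu(dz)\le M^2$. For every Lipschitz map $\phi\colon K\to H$,
\begin{equation}\label{eq:equilibrium}
\Big|P_t\phi(y)-\int_K\phi\,d\mu\Big|\le[\phi]_{\rm Lip}\,e^{-\kappa t}(|y|+M),\qquad t\ge0,\quad y\in K .
\end{equation}
\end{lemma}

\begin{proof}
The probability measures on $K$ with finite second moment form a complete metric space under the Wasserstein distance $\mathcal W_2$ \cite[Theorem 6.18]{Vi}. Let $\nu_t$ be the law of $v^0_t$. If $y$ is drawn from $\nu_s$ independently of the noise, then $v^y_t$ has law $\nu_{t+s}$. So Lemma \ref{lem:contraction} gives $\mathcal W_2(\nu_{t+s},\nu_t)\le e^{-\kappa t}M$. Therefore $\nu_t$ converges to some $\mu$, whose second moment is at most $M^2$.

Let $\psi\colon K\to\mathbb R$ be bounded and Lipschitz. By Lemma \ref{lem:contraction}, $P_s\psi$ is again bounded and Lipschitz, and $P_t\psi(y)\to\int\psi\,d\mu$ for every $y$. Applying this limit to $P_s\psi$ shows that $\mu$ is invariant. Integrating it against any invariant probability measure shows that $\mu$ is the only one.

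Finally, by invariance, the left-hand side of \eqref{eq:equilibrium} equals
\[
\Big|\int_K\E\big[\phi(v^y_t)-\phi(v^z_t)\big]\mu(dz)\Big|\le[\phi]_{\rm Lip}\,e^{-\kappa t}\int_K|y-z|\,\mu(dz)\le[\phi]_{\rm Lip}\,e^{-\kappa t}(|y|+M).\qedhere
\]
\end{proof}

\section{Averaged equation}\label{sec:averaged}
Since $\mu$ has a finite first moment, the map $\overline F$ in \eqref{eq:averaged} is well defined, and $[\overline F]_{\rm Lip}\le L_F$. Hence \eqref{eq:averaged} has a unique mild solution $U$, with paths in $C([0,T];H)$. The process $U$ is determined by $W^{Q_1}$ and the process $V^\epsilon$ by $W^{Q_2}$, so they are independent. No estimate on $U$ or $U^\epsilon$ will be needed.

\section{Preliminary results}\label{sec:prelim}
In this section $(X_t)_{t\in[0,T]}$ is any continuous adapted process in a Hilbert space such that $\sup_{t\le T}\E|X_t|^2<\infty$. We set
\[
S_t=\int_0^tX_s\,ds,\qquad R_t=\E[S_T-S_t\mid\F_t],\qquad J(X)=\int_0^T\E\big[\,|X_t|\,|R_t|\,\big]dt ,
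\]
where we take a right-continuous version of $R$. We begin with the inequality of Dedecker--Rio type.

\begin{lemma}\label{lem:maximal}
We have $\E\sup_{t\le T}|S_t|^2\le12\,J(X)$.
\end{lemma}

\begin{proof}
Differentiating $t\mapsto|S_T-S_t|^2$ gives $|S_T|^2=2\int_0^T\langle X_t,S_T-S_t\rangle\,dt$. Conditioning the integrand on $\F_t$, we get
\begin{equation}\label{eq:terminal}
\E|S_T|^2=2\int_0^T\E\langle X_t,R_t\rangle\,dt\le2J(X).
\end{equation}

We now compare the running maximum $m_t=\max_{s\le t}|S_s|$ with $|S_T|$. Since $0\le m_t-m_s\le\int_s^t|X_r|\,dr$ for $s\le t$, the paths of $m$ are absolutely continuous. As a version of the derivative take
\[
\dot m_t=\limsup_{n\to\infty}\,n\,(m_t-m_{t-1/n}),\qquad 0<t\le T .
\]
This process is measurable and adapted, and $0\le\dot m_t\le|X_t|$. If $|S_t|<m_t$, then the maximum over $[0,t]$ is attained before time $t$, and so $\dot m_t=0$. Thus $m_t\dot m_t=|S_t|\dot m_t$, and the chain rule for $t\mapsto(m_t-|S_T|)^2$ gives
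\begin{equation}\label{eq:chain}
(m_T-|S_T|)^2=|S_T|^2+2\int_0^T\big(|S_t|-|S_T|\big)\,\dot m_t\,dt .
\end{equation}
By Jensen's inequality,
\[
\E\big[\,|S_t|-|S_T|\;\big|\;\F_t\big]\le|S_t|-|S_t+R_t|\le|R_t| .
\]
Take expectations in \eqref{eq:chain} and condition the integrand on $\F_t$. Fubini's theorem applies here, as in \eqref{eq:terminal}, because $\int_0^T|X_t|\,dt$ is square integrable. We obtain
\[
\E(m_T-|S_T|)^2\le\E|S_T|^2+2\int_0^T\E\big[\,|R_t|\,\dot m_t\big]dt\le4J(X).
\]
Therefore $\E m_T^2\le2\,\E(m_T-|S_T|)^2+2\,\E|S_T|^2\le12\,J(X)$.
\end{proof}

Inserting the semigroup costs only a numerical factor.

\begin{lemma}\label{lem:convolution}
If $X$ takes values in $H$, then
\[
\E\sup_{t\le T}\Big|\int_0^te^{A_1(t-s)}X_s\,ds\Big|^2\le48\,J(X).
\]
\end{lemma}

\begin{proof}
Call the integral $Z_t$, and let a superscript $k$ denote the coordinate along $e_k$. Integrating by parts,
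\[
Z^k_t=\int_0^te^{-\alpha_k(t-s)}X^k_s\,ds=S^k_t-\int_0^t\alpha_ke^{-\alpha_k(t-s)}S^k_s\,ds .
\]
The last kernel is nonnegative and has integral at most $1$, so $\sup_{t\le T}|Z^k_t|\le2\sup_{t\le T}|S^k_t|$. Applying Lemma \ref{lem:maximal} to each real process $X^k$, we find
\[
\E\sup_{t\le T}|Z_t|^2\le4\sum_k\E\sup_{t\le T}|S^k_t|^2\le48\int_0^T\E\sum_k|X^k_t|\,|R^k_t|\,dt .
\]
By the Cauchy--Schwarz inequality, the last sum is at most $|X_t|\,|R_t|$.
\end{proof}

\section{Order of convergence}\label{sec:order}
We first apply Lemma \ref{lem:convolution} to the oscillating part of the error,
\[
Z^\epsilon_t=\int_0^te^{A_1(t-s)}\big(F(U_s,V^\epsilon_s)-\overline F(U_s)\big)ds .
\]

\begin{proposition}\label{prop:oscillation}
For all $\epsilon>0$, $u\in H$ and $v\in K$,
\[
\E\sup_{t\le T}|Z^\epsilon_t|^2\le\frac{48\,L_F^2\,T}{\kappa}\,(|v|+2M)^2\,\epsilon .
\]
\end{proposition}

\begin{proof}
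The variable $\sup_{t\le T}|Z^\epsilon_t|^2$ is a nonnegative continuous function of the two independent paths $U$ and $V^\epsilon$. By Fubini's theorem, it is enough to prove the bound with $U$ replaced by an arbitrary deterministic path $\xi\in C([0,T];H)$.

So let $X_t=F(\xi_t,V^\epsilon_t)-\overline F(\xi_t)$, a continuous adapted process. Let $t\le s\le T$ and put $\phi=F(\xi_s,\cdot)$. The Markov property and \eqref{eq:equilibrium} give
\begin{equation}\label{eq:decay}
\big|\E[X_s\mid\F_t]\big|=\Big|P_{(s-t)/\epsilon}\,\phi(V^\epsilon_t)-\int_K\phi\,d\mu\Big|\le L_F\,e^{-\kappa(s-t)/\epsilon}\,(|V^\epsilon_t|+M).
\end{equation}
We use this once with $s=t$, and once integrated over $s\in[t,T]$:
\[
|X_t|\le L_F(|V^\epsilon_t|+M),\qquad |R_t|\le\frac{\epsilon}{\kappa}\,L_F(|V^\epsilon_t|+M).
\]
By Lemma \ref{lem:contraction}, $\|V^\epsilon_t\|_2\le|v|+M$. Hence $\sup_{t\le T}\E|X_t|^2<\infty$ and
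\[
J(X)\le\frac{\epsilon}{\kappa}\,L_F^2\,T\,(|v|+2M)^2 .
\]
Lemma \ref{lem:convolution} completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
Assume Hypotheses \ref{hp:A1}--\ref{hp:noise}, and let $M$ be given by \eqref{eq:M}. For all $\epsilon>0$, $u\in H$ and $v\in K$,
\[
\E\Big[\sup_{t\in[0,T]}|U^\epsilon_t-U_t|^2\Big]\le\frac{48\,L_F^2\,T\,e^{2L_FT}}{\lambda-L_G}\,(|v|+2M)^2\,\epsilon .
\]
\end{theorem}

\begin{proof}
Subtracting the mild equations for $U^\epsilon$ and $U$ gives
\[
U^\epsilon_t-U_t=\int_0^te^{A_1(t-s)}\big(F(U^\epsilon_s,V^\epsilon_s)-F(U_s,V^\epsilon_s)\big)ds+Z^\epsilon_t .
\]
Thus, almost surely, for all $t\le T$,
\[
|U^\epsilon_t-U_t|\le L_F\int_0^t|U^\epsilon_s-U_s|\,ds+\sup_{s\le T}|Z^\epsilon_s| .
\]
By Gronwall's lemma, $\sup_{t\le T}|U^\epsilon_t-U_t|\le e^{L_FT}\sup_{t\le T}|Z^\epsilon_t|$. Square this inequality, take expectations and use Proposition \ref{prop:oscillation}.
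\end{proof}

\begin{remark}
The constant does not depend on $u$, $A_1$ or $Q_1$. In fact the theorem holds whenever $A_1$ generates a $C_0$-semigroup of contractions, with or without a basis of eigenvectors. To see this we borrow the device used by Hausenblas and Seidler \cite{HS} for stochastic convolutions. By the Sz.-Nagy dilation theorem \cite[Chapter I]{SF}, there is a strongly continuous group $(\mathcal U_t)$ of linear isometries on a Hilbert space containing $H$ such that $e^{A_1t}=\Pi\,\mathcal U_t|_H$ for $t\ge0$. Here $\Pi$ is the orthogonal projection onto $H$. Consequently
\[
\Big|\int_0^te^{A_1(t-s)}X_s\,ds\Big|\le\Big|\int_0^t\mathcal U_{-s}X_s\,ds\Big| .
\]
The process $\mathcal U_{-s}X_s$ obeys the same bound \eqref{eq:decay} as $X_s$. Applying Lemma \ref{lem:maximal} to it proves Proposition \ref{prop:oscillation}, and hence Theorem \ref{th:main}, with $12$ in place of $48$.
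\end{remark}

We close by recovering the application given in \cite{dF}.

\begin{example}
On the interval $(0,L)$, with zero Dirichlet conditions and initial data in $L^2(0,L)$, take
\[
\begin{cases}
\partial_tu_\epsilon=\partial_x^2u_\epsilon+f(x,u_\epsilon,v_\epsilon)+\dot w_1,\\[2pt]
\partial_tv_\epsilon=\epsilon^{-1}\big(\partial_x^2v_\epsilon-\lambda v_\epsilon+g(x,v_\epsilon)\big)+\epsilon^{-1/2}\dot w_2,
\end{cases}
\]
where $\dot w_1,\dot w_2$ are independent space-time white noises. Let $f$ and $g$ be measurable, with $f(\cdot,0,0)$ and $g(\cdot,0)$ in $L^2(0,L)$. Suppose that they are Lipschitz in the unknowns, uniformly in $x$, and that the Lipschitz constant of $g$ is less than $\lambda$.

This is \eqref{eq:system} with $H=K=L^2(0,L)$, $A_1$ the Dirichlet Laplacian, $A_2=A_1-\lambda$, $Q_1=Q_2=I$, and $F,G$ the composition operators defined by $f,g$. Hypotheses \ref{hp:A1}--\ref{hp:lip} hold with $\alpha_k=(\pi k/L)^2$. Hypothesis \ref{hp:noise} holds with $\gamma=1/4$, because
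\[
\|e^{A_it}\|_{\mathcal L_2}^2\le\sum_{k\ge1}e^{-2(\pi k/L)^2t}\le\int_0^\infty e^{-2(\pi r/L)^2t}\,dr=\frac{L}{\sqrt{8\pi t}} .
\]
Theorem \ref{th:main} therefore gives the strong order $1/2$ in $C([0,T];L^2(0,L))$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B12} C.-E. Br\'ehier, Strong and weak orders in averaging for SPDEs, \emph{Stochastic Process. Appl.} 122 (2012), 2553--2593.

\bibitem{B20} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component, \emph{Stochastic Process. Appl.} 130 (2020), 3325--3368.

\bibitem{Ce} S. Cerrai, A Khasminskii type averaging principle for stochastic reaction-diffusion equations, \emph{Ann. Appl. Probab.} 19 (2009), 899--948.

\bibitem{Ce2} S. Cerrai, Normal deviations from the averaged motion for some reaction-diffusion equations with fast oscillating perturbation, \emph{J. Math. Pures Appl.} 91 (2009), 614--647.

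\bibitem{CF} S. Cerrai and M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations, \emph{Probab. Theory Related Fields} 144 (2009), 137--177.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DM} J. Dedecker and F. Merlev\`ede, The conditional central limit theorem in Hilbert spaces, \emph{Stochastic Process. Appl.} 108 (2003), 229--262.

\bibitem{DR} J. Dedecker and E. Rio, On the functional central limit theorem for stationary processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 1--34.

\bibitem{dF} F. de Feo, The order of convergence in the averaging principle for slow-fast systems of stochastic evolution equations in Hilbert spaces, \emph{Appl. Math. Optim.} 88 (2023), article 39.

\bibitem{GSX} Y. Ge, X. Sun and Y. Xie, Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise, arXiv:2101.09076.

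\bibitem{HS} E. Hausenblas and J. Seidler, A note on maximal inequality for stochastic convolutions, \emph{Czechoslovak Math. J.} 51 (2001), 785--790.

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Pi} J. Pitman, A note on $L_2$ maximal inequalities, \emph{S\'eminaire de Probabilit\'es} 15 (1981), 251--258.

\bibitem{Rio} E. Rio, A maximal inequality and dependent Marcinkiewicz--Zygmund strong laws, \emph{Ann. Probab.} 23 (1995), 918--937.

\bibitem{RXY} M. R\"ockner, L. Xie and L. Yang, Asymptotic behavior of multiscale stochastic partial differential equations, arXiv:2010.14897.

\bibitem{SF} B. Sz.-Nagy and C. Foia\c{s}, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

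\end{thebibliography}

\end{document}
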